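\documentclass{article}
\usepackage{times}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\qed}{\rule{1mm}{3mm}}
\newenvironment{proof}{\vspace*{\parsep}\noindent {\bf proof:}}{\ \qed\par\medskip}
\newcommand{\N}{{\mathbb N}}
\newcommand{\Q}{{\mathbb Q}}
\begin{document}

\title{On the Incompleteness of the Cauchy Reals\\ in a Full Topological Model}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Lubarsky showed that intuitionistic set theory is consistent with a
Cauchy sequence of Cauchy reals that has a modulus of convergence but
no limit. We give a short proof. The model is the full topological
model over a countable power of the unit interval, with two open sets
added to the topology of the interval. The sequence consists of the
partial sums of $\sum_k 2^{-k}t_k$, and it has no limit because the
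interval is still connected.
\end{abstract}

\section{Introduction}

If every term of a Cauchy sequence is the limit of a sequence of
rationals, must its limit be one too? With Countable Choice the answer
is yes: pick a sequence for each term and diagonalize. Escard\'o and
Simpson \cite{ES} asked what happens constructively when no choice is
available, and Lubarsky \cite[Theorem 6.1]{L} showed that the Cauchy
reals can then fail to be Cauchy complete. The purpose of this paper
is to give a simpler proof of his theorem.

Several things could be meant by this failure, so we fix the terms,
following \cite{L}. A sequence $X:\N\to\Q$ is \emph{Cauchy} if for
every rational $\epsilon>0$ there is an $N$ with
$|X(m)-X(m')|<\epsilon$ for all $m,m'\geq N$. A \emph{modulus of
convergence} is a function producing such an $N$ from $\epsilon$. Two
sequences are \emph{equivalent} if their difference tends to $0$. A
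\emph{real} is an equivalence class of sequence-modulus pairs, and the
sequences in those pairs \emph{represent} it. A Cauchy sequence $g$ of
rationals is a \emph{limit} of the reals $\langle r_n\mid n\in\N\rangle$ if
\begin{equation}\label{limit}
\forall\epsilon>0\;\exists N\;\forall n\geq N\;
\forall X\mbox{ representing }r_n\;\exists M\;\forall m\geq M\;\;
|X(m)-g(m)|<\epsilon.
\end{equation}
A real is a limit when its representatives are. The strongest form of
the result, which is the one in \cite{L}, gives the sequence
$\langle r_n\rangle$ a modulus and does not demand one of $g$:

\medskip\noindent{\bf Theorem \ref{main}}
{\it It is consistent with IZF$_{Ref}$ that there is a Cauchy sequence
of reals, with a modulus of convergence, of which no Cauchy sequence
of rationals, with or without a modulus, is a limit.}
\medskip

Here IZF$_{Ref}$ is intuitionistic ZF with Reflection in place of
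Collection. The meta-theory is classical ZFC, and consistency is
relative to it.

The proof in \cite{L}, the only earlier one we know, begins with a
space of Cauchy sequences of Cauchy sequences, whose open sets are put
into a canonical form. The generic point of that space supplies a
representative for every term. To get rid of this choice function, one
passes to a symmetric submodel, in which the axioms have to be checked
again. An Extension Lemma, proved by an infinite construction of open
sets, then shows that a sequence of rationals in the submodel is
determined by finitely many coordinates.

We need none of these steps, because our space offers no choice
function to begin with. Every number in $(0,1)$ has an unambiguous
expansion in base 2 or in base 3. We declare each of these two
alternatives to be an open set. This makes the generic point of the
interval a Cauchy real, and yet leaves the interval connected. Now
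take infinitely many such points $t_k$. A partial sum of
$\sum_k 2^{-k}t_k$ is a Cauchy real, since it calls for only finitely
many choices of base. But any nonempty open set leaves some $t_k$ free
to range over the whole interval. As it does so the infinite sum
moves, while connectedness keeps every sequence of rationals still.

Several of the ingredients are old. That connectedness freezes
sequences of rationals is how Fourman and Hyland \cite{FH} separate the
Cauchy from the Dedekind reals. That dense sets can be added to a
topology without disconnecting it is familiar in general topology; see
\cite{Le,GRS} and the indiscrete extensions of the line in \cite{SS}.
The series is the infinitary midpoint operation of \cite{ES}. From
\cite{L} we keep the use of a topological model and the idea of playing
a limit that depends on infinitely many coordinates against a
constraint on finitely many. What we add is the space that makes these
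fit together. The only results we quote are the basic facts about full
topological models, stated in section \ref{model}.

\section{A Cauchy sequence of reals need not have a limit}

\begin{theorem}\label{main}
There is a nonempty space $T$ whose full topological model satisfies
IZF$_{Ref}$ together with the following statement. There is a sequence
$\langle r_n\mid n\in\N\rangle$ of reals, with
$|r_n-r_{n'}|\leq 2^{-n}$ whenever $n\leq n'$, of which no Cauchy
sequence of rationals, with or without a modulus, is a limit. In
particular, IZF$_{Ref}$ does not prove that the reals are Cauchy
complete.
\end{theorem}

\subsection{The Space}

For $b=2,3$ let
\[
U_b=\{s\in(0,1)\mid b^m s \mbox{ is not an integer for any } m\in\N\}.
\]
Let $S$ be $(0,1)$ with the topology generated by the open intervals,
$U_2$, and $U_3$.

\begin{lemma}\label{S}
\begin{enumerate}
\item $U_2\cup U_3=S$.
\item For each $m$, the function $s\mapsto\lfloor b^m s\rfloor$ is
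locally constant on $U_b$.
\item Every locally constant function on $S$ is constant.
\end{enumerate}
\end{lemma}

\begin{proof}
1. If $2^m s$ and $3^l s$ are both integers then so is $s$, because
$2^m$ and $3^l$ are coprime.

2. The floor function is locally constant away from the integers.

3. Let $h$ be locally constant on $S$, and let $s\in S$. Both $U_2$ and
$U_3$ contain all the irrationals in $(0,1)$. So there is an open
interval $I\ni s$ such that $h$ has the value $h(s)$ at every
irrational in $I$. Any $s'\in I$ has such an interval $I'$ of its own,
and $I\cap I'$ contains an irrational, whence $h(s')=h(s)$. Thus $h$ is
locally constant in the usual topology of $(0,1)$, and therefore
constant.
\end{proof}

Let $T$ be the set of sequences $t=(t_1,t_2,\ldots)$ from $S$, with the
product topology.

\subsection{The Model}\label{model}

Nothing in this subsection is special to $T$. A \emph{term} is,
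inductively, a set of pairs $\langle\sigma,U\rangle$ with $\sigma$ a
term and $U\subseteq T$ open. The full model consists of all terms. It
gives each formula $\phi$ with terms as parameters an open truth value
$\|\phi\|$. Existential quantifiers are interpreted by unions,
universal quantifiers by interiors of intersections, and the
connectives by the Heyting operations on open sets. We say that $U$
\emph{forces} $\phi$ if $U\subseteq\|\phi\|$, and the model satisfies
whatever $T$ forces. A set $x$ has the canonical name
$\bar x=\{\langle\bar y,T\rangle\mid y\in x\}$; we drop the bar on
numbers. We use these standard facts (see \cite{G}).

\begin{enumerate}
\item[(a)] The model satisfies intuitionistic logic and IZF.
\item[(b)] $\|\exists x\in\tau\;\phi(x)\|=
\bigcup_{\langle\sigma,U\rangle\in\tau}U\cap\|\phi(\sigma)\|$. An open
set $W$ forces $\forall x\in\tau\;\phi(x)$ iff $W\cap U$ forces
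$\phi(\sigma)$ for all $\langle\sigma,U\rangle\in\tau$.
\item[(c)] $\bar\N$ and $\bar\Q$ are the natural numbers and the
rationals of the model. On canonical names of numbers, equality, order,
arithmetic, and pairing agree with those of the ground model.
\end{enumerate}

That Reflection holds as well is remarked in \cite{L}. For
completeness, here is the usual argument. Given a formula $\phi$ and
finitely many terms, we want a transitive set containing them which
reflects $\phi$. Let $M_\alpha$ be the set of terms in $V_\alpha$. There
is only a set of truth values, so by closing off in $\omega$ steps we
find an $M_\alpha$ which contains the given terms and has this
property: for every subformula $\psi$ of $\phi$ and all $\vec\tau$ in
$M_\alpha$, each value $\|\psi(\sigma,\vec\tau)\|$ is attained by some
$\sigma\in M_\alpha$. Let
$Z=\{\langle\sigma,T\rangle\mid\sigma\in M_\alpha\}$. By (b), $Z$ is
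forced to be transitive, and by induction on subformulas
$\|\psi^Z(\vec\tau)\|=\|\psi(\vec\tau)\|$ for all $\vec\tau$ in
$M_\alpha$. So $Z$ is as required.

We also recall what sequences of rationals look like in the model. If
$U$ forces $g:\N\to\Q$, then for each $m$ the open sets
$U\cap\|g(m)=q\|$, for $q\in\Q$, are disjoint and cover $U$. They are
thus the fibers of a locally constant function $g_m:U\to\Q$.
Conversely, any sequence of locally constant functions $g_m:U\to\Q$
arises in this way, from the term
\[
\{\langle\,\overline{\langle m,q\rangle},\,g_m^{-1}(q)\,\rangle
\mid m\in\N,\ q\in\Q\}.
\]
An inequality involving finitely many entries of such sequences is
forced by an open set iff the corresponding functions satisfy it at
every point of that set. This follows from (c), as each point has a
neighborhood on which those functions are constant.

\subsection{The Sequence}

For $t\in T$ let
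\[
F_n(t)=\sum_{k=1}^n 2^{-k}t_k,\qquad F(t)=\sum_{k=1}^\infty 2^{-k}t_k.
\]
For each choice of bases $b=(b_1,\ldots,b_n)\in\{2,3\}^n$ let
\[
W_b=\{t\in T\mid t_k\in U_{b_k}\mbox{ for }1\leq k\leq n\},\qquad
a^b_m(t)=\sum_{k=1}^n 2^{-k}\,\frac{\lfloor b_k^m t_k\rfloor}{b_k^m}.
\]
By Lemma \ref{S}, for each fixed $n$ the open sets $W_b$ cover $T$, and
each $a^b_m$ is locally constant on $W_b$. Rounding $t_k$ down to $m$
places in either base loses at most $2^{-m}$, so
\begin{equation}\label{round}
0\leq F_n(t)-a^b_m(t)\leq 2^{-m}.
\end{equation}
Let $A_b$ be the term given by the functions
$\langle a^b_m\mid m\in\N\rangle$ on $W_b$, and let
\[
P_n=\{\langle A_b,W_b\rangle\mid b\in\{2,3\}^n\}.
\]
The sequence $\langle P_n\mid n\in\N\rangle$ is in the model: take the
term which has the internal ordered pair of $n$ and $P_n$ as a member
with value $T$, for each $n$.

\begin{proposition}\label{cauchy}
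$T$ forces that the members of each $P_n$ all represent one real $r_n$,
and that $|r_n-r_{n'}|\leq 2^{-n}$ whenever $n\leq n'$.
\end{proposition}

\begin{proof}
Since the $W_b$ cover $T$, each $P_n$ is forced to be an inhabited set
of sequences of rationals. For $b\in\{2,3\}^n$, $c\in\{2,3\}^{n'}$, and
$t\in W_b\cap W_c$, (\ref{round}) and the bound
$|F_n(t)-F_{n'}(t)|\leq|2^{-n}-2^{-n'}|$ give
\[
|a^b_m(t)-a^c_{m'}(t)|\leq 2^{-\min(m,m')}+|2^{-n}-2^{-n'}|.
\]
So by (b), $T$ forces that for all $n,n',m,m'$, all $X\in P_n$, and all
$Y\in P_{n'}$,
\begin{equation}\label{estimate}
|X(m)-Y(m')|\leq 2^{-\min(m,m')}+|2^{-n}-2^{-n'}|.
\end{equation}

Now argue in the model. With $n=n'$ and $X=Y$, (\ref{estimate}) shows
that each member of $P_n$ is Cauchy, with the modulus sending
$\epsilon$ to the least $N$ such that $2^{-N}<\epsilon$. With $n=n'$
and $m=m'$, it shows that any two members of $P_n$ are equivalent. As
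$P_n$ is inhabited, there is exactly one real $r_n$ that its members
represent. By uniqueness, $n\mapsto r_n$ is a function, with no use of
choice. Finally, letting $m=m'$ grow in (\ref{estimate}) yields
$|r_n-r_{n'}|\leq 2^{-n}$ for $n\leq n'$.
\end{proof}

\subsection{The Final Proof}

The theorem now comes down to the following.

\begin{proposition}
$T$ forces that no Cauchy sequence of rationals is a limit of
$\langle r_n\mid n\in\N\rangle$.
\end{proposition}

\begin{proof}
Otherwise there are a term $g$ and a nonempty open set $U$ forcing both
$g:\N\to\Q$ and (\ref{limit}). Let $g_m:U\to\Q$ be the locally constant
functions associated with $g$.

\underline{Claim}: $\lim_m g_m(t)=F(t)$ for every $t\in U$.

Fix $t\in U$ and a rational $\epsilon>0$. Some neighborhood of $t$
forces a particular $N$ to work for $\epsilon$ in (\ref{limit}). Take
$n\geq N$ with $2^{-n}<\epsilon$, and $b\in\{2,3\}^n$ with $t\in W_b$.
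Since $W_b$ forces that $A_b$ represents $r_n$, a smaller neighborhood
of $t$ forces, for a particular $M$, that $|A_b(m)-g(m)|<\epsilon$ for
all $m\geq M$. Hence for $m\geq M$
\begin{align*}
|g_m(t)-F(t)|&\leq|g_m(t)-a^b_m(t)|+|a^b_m(t)-F_n(t)|+|F_n(t)-F(t)|\\
&<\epsilon+2^{-m}+\epsilon,
\end{align*}
which proves the claim.

Choose $t\in U$ and a basic neighborhood of $t$ inside $U$. This
neighborhood restricts only finitely many coordinates; let $k$ be one
it leaves free. For $s\in S$ let $e(s)$ be $t$ with its $k^{th}$
coordinate changed to $s$. Then $e:S\to U$ is continuous. So each
$g_m\circ e$ is locally constant, and hence constant by Lemma \ref{S}.
By the claim, $F\circ e$ is constant too. But
$F(e(s))=F(t)+2^{-k}(s-t_k)$, a contradiction.
\end{proof}

\section{Questions}

Theorem \ref{main} shows that incompleteness can occur in a full
topological model, so one can ask about it space by space. Which spaces
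have a model in which the Cauchy reals are Cauchy complete? Is there a
convenient topological criterion?

The sum $F$ is reached from the rationals by taking limits twice, and
not by taking them once. Lubarsky \cite{L} asks about the hierarchy
obtained by continuing to adjoin limits inside the Dedekind reals. How
long is that hierarchy in the model over $T$? Can other refinements of
the interval be used to give it a prescribed length?

\begin{thebibliography}{9}

\bibitem{ES} M. Escard\'o and A. Simpson, A universal characterization
of the closed Euclidean interval, in {\it Proceedings of the 16th Annual
IEEE Symposium on Logic in Computer Science}, 2001, 115--125. See also
their Euclidean interval objects in categories with finite products,
arXiv:2504.21551.

\bibitem{FH} M. P. Fourman and J. M. E. Hyland, Sheaf models for
analysis, in {\it Applications of Sheaves}, Lecture Notes in
Mathematics 753, Springer, 1979, 280--301.

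\bibitem{G} R. J. Grayson, Heyting-valued models for intuitionistic set
theory, in {\it Applications of Sheaves}, Lecture Notes in Mathematics
753, Springer, 1979, 402--414.

\bibitem{GRS} J. A. Guthrie, D. F. Reynolds, and H. E. Stone, Connected
expansions of topologies, {\it Bulletin of the Australian Mathematical
Society} 9 (1973), 259--265.

\bibitem{Le} N. Levine, Simple extensions of topologies, {\it American
Mathematical Monthly} 71 (1964), 22--25.

\bibitem{L} R. S. Lubarsky, On the Cauchy completeness of the
constructive Cauchy reals, {\it Mathematical Logic Quarterly} 53
(2007), 396--414; arXiv:1510.00639.

\bibitem{SS} L. A. Steen and J. A. Seebach, Jr., {\it Counterexamples in
Topology}, second edition, Springer, 1978.

\end{thebibliography}

\end{document}
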